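# Odd Two-Torsion Points and Moduli of Abelian Surfaces

Claude

*Autonomous unpublished manuscript*

We write $\mathcal A_d^{lev}$ for the moduli space of complex abelian surfaces carrying a polarization of type $(1,d)$ and a canonical level structure. It is an irreducible quasi-projective threefold. Our conventions are those of [LB] and [GP1].

The purpose of this paper is to give a short proof of the theorem of Gross and Popescu [GP2] that describes $\mathcal A_d^{lev}$ for $d=6$, $8$ and $10$. Their proof is the only one we know; see [HS] for a survey and [BM] for later work on covers of these spaces. It runs as follows.

- For $d=6$, a surface is recovered from four cubics. This uses degenerations to translation scrolls, the equations of secant varieties of elliptic curves, and the decomposition of a special fibre.
- For $d=8$, one analyses the 64 nodes of an intersection of four quadrics, and finds a pencil of abelian surfaces on a Calabi–Yau model obtained by flops. Rationality then requires a study of the degenerations of these threefolds, sketched in [GP2], and a result of Beauville [Bea] on conic bundles.
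- For $d=10$, one invokes the main theorem of [GP1], that quadrics generate the ideal of the general surface. That theorem is proved by Stanley–Reisner degenerations.

None of these tools is needed below. We prove the theorem in the following explicit form.

**Theorem 0.1**

*a) $\mathcal A_6^{lev}$ is birational to a smooth quadric in $\mathbf P^4$.*

*b) $\mathcal A_8^{lev}$ is birational to the conic bundle*
$$\xi_0^2=(c^2+4a^2)\,\xi_1^2+4b^2\,\xi_1\xi_2+4ac\,\xi_2^2$$
*over the plane $\mathbf P^2$ with coordinates $(a:b:c)$. This conic bundle is rational.*

*c) Let $\mathbf Z_2\times\mathbf Z_2$ act on $\mathbf P^3$ by sending $(y_1:y_2:y_3:y_4)$ to $(y_4:y_3:y_2:y_1)$ and to $(y_1:-y_2:y_3:-y_4)$. Then $\mathcal A_{10}^{lev}$ is birational to the quotient. The quotient is rational, and it embeds in $\mathbf P^{10}$ as a singular prime Fano threefold of index $1$ and genus $9$.*

We work near one point of the surface $A\subset\mathbf P^{d-1}$, an odd two-torsion point $y$. For $d=10$, seven quadrics depending only on $y$ have independent differentials at $y$, so $y$ determines $A$.

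For $d=6$ and $8$ we also record one tangent vector $t$ at $y$. The one-parameter subgroup tangent to $t$ satisfies a differential equation whose coefficients depend only on $(y,t)$. We show that the solution is unique. It is Zariski dense when $A$ is simple, so $(y,t)$ determines $A$. The moduli space is then read off from the possible pairs $(y,t)$.

Apart from the textbook facts recalled at the start of Section 1, we use only the Clebsch–Gordan formula and the invariants of the quaternion group. Every computation is done by hand. We do not address the results of [GP2] on Calabi–Yau threefolds.

*Acknowledgments:* Several ingredients are due to Gross and Popescu. The matrix $M$, its rank bound and the map $\Theta_{10}$ come from [GP1]. The cubics $f_i$ and the quadric $Q$ of Section 2, the quadrics of Section 3, and the special point $y^0$ of Section 4 appear in [GP2]. Quadratic differential equations on abelian surfaces are classical, and are central to the work of Adler and van Moerbeke [AvM]. Grushevsky and Salvati Manni [GS1], [GS2] recover principally polarized abelian varieties from gradients of theta functions at torsion points. What we add is the reconstruction from the pair $(y,t)$ and the resulting proofs.

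## 1 Preliminaries.

Let $d=2n$ with $n=3$, $4$ or $5$, and let $V=\mathbf C^d$ have coordinates $x_k$, $k\in\mathbf Z_d$. Put
$$(\sigma x)_k=x_{k-1},\qquad (\tau x)_k=e^{-2\pi ik/d}x_k,\qquad (\iota x)_k=x_{-k}.$$
The Heisenberg group is $\mathbf H_d=\langle\sigma,\tau\rangle$. Let $V_\pm$ be the eigenspaces of $\iota$, and $\mathbf P_\pm$ their projectivizations. They are preserved by $\sigma^n$ and $\tau^n$, which generate a subgroup $G\cong\mathbf Z_2\times\mathbf Z_2$ of $\mathrm{PGL}(V)$.

We view a point of the Siegel space as a complex binary quadratic form $\Omega$ with positive definite real part. For $z\in\mathbf C^2$ set
$$\theta_k(z)=\sum_{l_1\ \mathrm{odd},\ \ l_2\equiv k\ (d)} i^{\,l_1}\exp\big(-\Omega(l)+l\cdot z\big),\qquad \theta=(\theta_k):\mathbf C^2\to V.$$
Up to a scaling of the variables and a translation by a half period, this is the classical basis of theta functions of type $(1,d)$. We use the following standard facts; see [LB], Chapters 6, 8 and 10, or the summary in [GP1], §1.

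- For $\Omega$ lying over a dense Zariski open set $U\subset\mathcal A_d^{lev}$, the map $\theta$ embeds the corresponding abelian surface as $A\subset\mathbf P^{d-1}$.
- Each $g\in\mathbf H_d$ acts on $A$ by a translation: $g\theta(z)=\lambda_g(z)\,\theta(z+z_g)$, with $\lambda_g$ nowhere zero.
- The surfaces $A$ form an algebraic family over $U$, and distinct points of $U$ give distinct surfaces.

The last assertion holds because $\mathcal O_A(1)$ gives back the polarization, and the translations $\sigma,\tau$ give back the level structure. From now on $A$ and $A'$ denote members of this family.

The very general $A$ is simple. Hence *a morphism from $U$ to an irreducible threefold is birational if its fibre through every simple $A$ is a single point*. Indeed, it is then generically finite, so dominant, and it has degree one.

We have $\iota\theta(z)=-\theta(-z)$, so $\iota$ acts on $A$ as $-1$. The holomorphic Lefschetz formula, applied to the 16 fixed points, gives
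$$2=\dim V_+-\dim V_-=\tfrac14\big(\#(A\cap\mathbf P_+)-\#(A\cap\mathbf P_-)\big).$$
So $A\cap\mathbf P_-$ has four points. Since $G$ acts freely on $A$, they form the $G$-orbit of $[\theta(0)]$. A vector $y\in V_-$ representing one of them will be called an *odd point* of $A$.

The first derivatives of $\theta$ at $0$ lie in $V_+$. Thus the tangent space to the cone over $A$ at an odd point $y$ is $\mathbf Cy\oplus T_y$, for a plane $T_y=T_y(A)\subset V_+$.

**Lemma 1.1** *After shrinking $U$, the following hold at every odd point $y$ of every $A$.*

*(1) The map $t\mapsto(t_0,t_n)$ is an isomorphism $T_y\to\mathbf C^2$.*

*(2) If $d=6$, then $y_1y_2(y_1^4-y_2^4)\ne0$, and the linear forms $y_1t_0+y_2t_3$ and $y_2t_1+y_1t_2$ are independent on $T_y$.*

*(3) If $d=8$, then $y_1y_2y_3(y_1^4-y_3^4)(y_1^4+6y_1^2y_3^2+y_3^4)\neq0$.*

*Proof:* The conditions are Zariski open and $G$-invariant. For $y=\theta(0)$ they say that certain holomorphic functions of $\Omega$ do not vanish, so it suffices to check them for one $\Omega$.

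Take $\Omega(l)=l_1^2-\rho\, l_1l_2-l_2^2\log\varepsilon$ with $\varepsilon>0$ small. Then
$$\theta_k(z)=\sum_{j\equiv k\ (d)}\varepsilon^{j^2}e^{jz_2}\,\vartheta(z_1+j\rho),\qquad \vartheta(v)=\sum_{j\ \rm odd}i^{\,j}e^{-j^2+jv}.$$
The function $\vartheta$ is odd and $\vartheta'(0)\ne0$. Choose $\rho$ so that $\vartheta_k:=\vartheta(k\rho)\neq0$ for $1\le k\le n$. As $\varepsilon\to0$ we have, for $0<k<n$,
$$\varepsilon^{-k^2}y_k\to\vartheta_k,\qquad \varepsilon^{-k^2}\nabla\theta_k(0)\to(*,\,k\vartheta_k),$$
while
$$\nabla\theta_0(0)\to(\vartheta'(0),0),\qquad \varepsilon^{-n^2}\nabla\theta_n(0)\to(*,\,2n\vartheta_n).$$
This gives (1). The polynomials in (2) and (3) do not vanish, because $y_1,\dots,y_{n-1}$ have distinct orders in $\varepsilon$. The two linear forms in (2), divided by $\varepsilon$ and $\varepsilon^5$ respectively, tend to the independent vectors $(\vartheta_1\vartheta'(0),0)$ and $(*,\,3\vartheta_1\vartheta_2)$. ∎

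For $x,y\in V$ consider the $n\times n$ matrix
$$M(x,y)=\big(x_{j+k}\,y_{j-k}+x_{j+k+n}\,y_{j-k+n}\big)_{0\le j,k<n}.$$
It is skew-symmetric when $y\in V_-$. For $g=\sigma^n$ and $g=\tau^n$ it satisfies
$$M(x,gy)=M(gx,y).\tag{1.1}$$

**Lemma 1.2** *There are holomorphic column vectors $f,h:\mathbf C^2\to\mathbf C^n$ such that*
$$M(\theta(z),\theta(w))=f(z+w)\,h(z-w)^{\mathsf T}-h(z+w)\,f(z-w)^{\mathsf T}.$$

*Proof:* The $(j,k)$ entry on the left is a sum over pairs $l,l'\in\mathbf Z^2$. Here $l_1,l_1'$ are odd, and $(l_2,l'_2)$ is congruent modulo $2n$ to $(j+k,\,j-k)$ or to $(j+k+n,\,j-k+n)$.

Substitute $l=\mu+\nu$ and $l'=\mu-\nu$. Then $\mu,\nu$ run through the integer vectors with $\mu_1+\nu_1$ odd, $\mu_2\equiv j$ and $\nu_2\equiv k$ modulo $n$. The summand becomes
$$(-1)^{\mu_1}\exp\big(-2\Omega(\mu)+\mu\cdot(z+w)\big)\exp\big(-2\Omega(\nu)+\nu\cdot(z-w)\big).$$
So let $f_j(z)$ and $h_j(z)$ be the sums of $\exp(-2\Omega(\mu)+\mu\cdot z)$ over $\mu_2\equiv j\ (n)$, with $\mu_1$ even and odd respectively. ∎

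We read a skew-symmetric matrix $P$ as a bivector, and write $P\wedge S=0$ if its wedge product with every column of $S$ vanishes. If $P$ has rank two, this says that the columns of $S$ lie in the column space of $P$.

**Proposition 1.3** *Let $y$ be an odd point of $A$, and let $0\ne t\in T_y$.*

*(1) $M(x,y)$ has rank at most two for all $x\in A$.*

*(2) The cone over $A$ contains a holomorphic curve $x(u)=y+ut+O(u^2)$ satisfying*
$$M(gx,y)\wedge\big(M(g\dot x,y)-M(gx,t)\big)=0\qquad\text{for all }g\in\mathbf H_d.\tag{1.2}$$
*The equation still holds if $x(u)$ is multiplied by a scalar function of $u$. If $A$ is simple, the germ of the curve at $u=0$ is Zariski dense in $A$.*

*Proof:* By (1.1) we may assume that $y=\theta(0)$ and $t=\partial_v\theta(0)$ for some $v\in\mathbf C^2$. Write a dot for $\partial_v$, and let $x=\theta(z)$. Lemma 1.2 and its derivatives in $z$ and $w$ give, at $w=0$,
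$$\begin{aligned}
M(x,y)&=fh^{\mathsf T}-hf^{\mathsf T},\\
M(\dot x,y)&=(\dot fh^{\mathsf T}-\dot hf^{\mathsf T})+(f\dot h^{\mathsf T}-h\dot f^{\mathsf T}),\\
M(x,t)&=(\dot fh^{\mathsf T}-\dot hf^{\mathsf T})-(f\dot h^{\mathsf T}-h\dot f^{\mathsf T}).
\end{aligned}$$
Thus $M(x,y)$ is the bivector $f\wedge h$, which proves (1).

The columns of $M(\dot x,y)-M(x,t)$ are combinations of $f$ and $h$. So (1.2) holds with $g=1$ along every curve $\theta(z_0+uv)$. It is unaffected by rescaling the curve, since $M(x,y)\wedge M(x,y)=0$.

Now put $x(u)=\theta(uv)$. Then $gx(u)$ is a rescaling of $\theta(z_g+uv)$, so (1.2) holds for all $g$. Finally, the curve covers a non-trivial one-parameter subgroup of $A$, whose Zariski closure is an abelian subvariety. ∎

**Corollary 1.4** *Let $A$ be simple and $A'\ne A$. Suppose that they have a common odd point $y$, and that $0\neq t\in T_y(A)\cap T_y(A')$. After rescaling, the corresponding curves satisfy*
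$$x'(u)=x(u)+u^m\delta+O(u^{m+1}),\qquad m\ge2,\quad \delta\notin\mathbf Cy.$$
*Moreover, $M(g\delta,y)$ is a multiple of $M(gy,y)$ for every $g\in\mathbf H_d$ with $M(gy,y)\ne0$.*

*Proof:* Choose $k$ with $y_k\ne0$, and multiply $x'$ by $x_k/x'_k=1+O(u^2)$. The two germs differ, since otherwise $A\subset A'$ by density. Their first difference $u^m\delta$ has $m\ge2$ and $\delta_k=0$, so $\delta\notin\mathbf Cy$.

Subtract the equations (1.2) for $x$ and $x'$. The coefficient of $u^{m-1}$ gives $M(gy,y)\wedge M(g\delta,y)=0$. If $M(gy,y)\ne0$, the columns of $M(g\delta,y)$ therefore lie in the plane spanned by those of $M(gy,y)$. The skew-symmetric matrices with columns in a given plane form a line. ∎

## 2 Moduli of $(1,6)$-polarized abelian surfaces.

We identify $v\in\mathbf C^2$ with the linear form $v_1r+v_2s$, so that products of vectors are binary forms. Write $x\in\mathbf C^6$ as a triple $(X_0,X_1,X_2)$, indexed by $\mathbf Z_3$, where
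$$X_0=(x_0,x_3),\qquad X_1=(x_4,x_1),\qquad X_2=(x_2,x_5).$$
Then $\sigma^3$ interchanges the two entries of each $X_j$, and $\tau^3$ changes the sign of the second. If $y=(Y_0,Y_1,Y_2)$, then $M(x,y)=(X_{j+k}\cdot Y_{j-k})$.

An odd point has the form $y=(0,\eta,-\eta)$, with $\eta=(-y_2,y_1)$. By Lemma 1.1 (1), the plane $T_y$ contains a unique vector of the form
$$t=(\eta,\zeta,\zeta).$$
Thus $A$ determines a $G$-orbit of points $[\eta,\zeta]\in\mathbf P(\mathbf C^2\oplus\mathbf C^2)=\mathbf P^3$. Put
$$q_1=r^2+s^2,\qquad q_2=r^2-s^2,\qquad q_3=2rs.$$
By Lemma 1.1 (2), this orbit lies in the open set where
$$q_1(\eta)\,q_2(\eta)\,q_3(\eta)\det(\eta,\zeta)\ne0.\tag{2.1}$$

**Lemma 2.1** *The functions $B_k=\partial_\zeta q_k(\eta)/q_k(\eta)$, $k=1,2,3$, are $G$-invariant and separate the orbits in the open set (2.1). In particular $\mathbf P^3/G$ is rational.*

*Proof:* Each $q_k$ is invariant up to sign, so $B_k$ is invariant. The Jacobian of $q_2,q_3$ is $4q_1$. Hence $\eta,B_2,B_3$ determine $\zeta$, and by Euler's identity $B_2=B_3$ would force $\zeta\in\mathbf C\eta$. Differentiating $q_1^2=q_2^2+q_3^2$ therefore gives a non-trivial relation
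$$(B_1-B_2)\,q_2(\eta)^2+(B_1-B_3)\,q_3(\eta)^2=0.$$
It determines $[\eta]$ up to $G$, because the invariant map $(q_2^2:q_3^2)$ has degree four and so is the quotient map $\mathbf P^1\to\mathbf P^1/G$. ∎

Let $B$ be the endomorphism of the space of binary quadrics with $Bq_k=B_kq_k$. The expression $\sum_jX_j\,B(X_{j+1}X_{j+2})$ is symmetric and trilinear. It therefore equals $N(X_0X_1X_2)$ for an endomorphism $N$ of the space of binary cubics. Set
$$F_B(x)=X_0^3+X_1^3+X_2^3+N(X_0X_1X_2).$$

**Lemma 2.2** *$F_B$ vanishes along the curve $x(u)$ attached to $(y,t)$. Hence it vanishes on $A$ if $A$ is simple.*

*Proof:* For a skew-symmetric $3\times3$ matrix $P$, the equation $P\wedge S=0$ reads $p^{\mathsf T}S=0$, where $p=(P_{21},P_{02},P_{10})$. For $P=M(x,y)$ we have $p=(X_0(\eta),X_2(\eta),X_1(\eta))$. As $M(\dot x,y)$ is skew-symmetric, (1.2) gives
$$0=p^{\mathsf T}M(x,t)\,p=\sum_jX_j(\eta)^3+2\sum_jX_j(\zeta)\,X_{j+1}(\eta)\,X_{j+2}(\eta).$$
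Since $(Bq)(\eta)=\partial_\zeta q(\eta)$ for every binary quadric $q$, the right side is the value of the binary cubic $F_B(x)$ at $\eta$.

Using (1.2) with $g\in\langle\sigma^3,\tau^3\rangle$ replaces $(\eta,\zeta)$ by $(g^{-1}\eta,g^{-1}\zeta)$ and leaves $B$ unchanged. So $F_B(x)$ vanishes on the $G$-orbit of $[\eta]$, which has four points by (2.1). A binary cubic with four roots is zero. ∎

To see the quadric of Theorem 0.1, consider the cubics
$$\begin{aligned}
f_0&=x_0^3+x_2^3+x_4^3,& f_1&=x_0x_3^2+x_4x_1^2+x_2x_5^2,\\
f_2&=x_0x_1x_5+x_3x_4x_5+x_1x_2x_3,& f_3&=x_0x_2x_4.
\end{aligned}$$
Put $B_\pm=(B_1\pm B_2)/2$. The coefficients of $r^3$ and $3rs^2$ in $F_B$ are
$$f_0+B_-f_2+3B_+f_3,\qquad f_1+\tfrac13(B_++2B_3)f_2+B_-f_3.\tag{2.2}$$
They span a plane in $\langle f_0,\dots,f_3\rangle$. This identifies the space $\mathbf C^3$ of triples $(B_1,B_2,B_3)$ with the chart $p_{01}\ne0$ of the smooth quadric threefold
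$$Q=\mathrm{Gr}(2,4)\cap\{p_{03}+p_{12}=0\}\subset\mathbf P^4.$$

**Theorem 2.3** *The map $\Theta_6:\mathcal A_6^{lev}\dashrightarrow Q$ sending $A$ to the plane (2.2) is birational.*

*Proof:* Let $A$ be simple, and suppose that $A'\ne A$ has the same $B$. By Lemma 2.1 the two surfaces share a pair $(y,t)$. Take $x$, $x'$, $m$ and $\delta$ as in Corollary 1.4.

The entries of $M(gx,y)$ off the diagonal are $\pm X_j\cdot g^{-1}\eta$. For $g=1$ and $g=\tau^3$ the vectors $g^{-1}\eta$ are independent, and $\eta\cdot g^{-1}\eta\neq0$, by (2.1). So Corollary 1.4 gives
$$\delta=(0,\beta,-\beta),\qquad\beta\notin\mathbf C\eta.$$

The differential of $F_B$ at $y$ is
$$(v_0,v_1,v_2)\longmapsto 3\eta^2(v_1+v_2)-N(\eta^2v_0).$$
It vanishes on $T_y(A)$, where $v_0$ takes every value by Lemma 1.1 (1). Hence $N$ preserves the multiples of $\eta^2$, and every value of $(dF_B)_y$ is divisible by $\eta^2$.

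Along $x(u)=(u\eta,\ \eta+u\zeta,\ -\eta+u\zeta)+O(u^2)$ we have
$$\begin{aligned}
(dF_B)_{x}(\delta)&=3\beta(X_1^2-X_2^2)+N\big(\beta X_0(X_2-X_1)\big)\\
&=u\big(12\,\beta\eta\zeta-2N(\eta^2\beta)\big)+O(u^2).
\end{aligned}$$
Since $2m\ge m+2$, Lemma 2.2 yields
$$0=F_B(x')-F_B(x)\equiv12\,u^{m+1}\beta\eta\zeta\pmod{\eta^2,\ u^{m+2}}.$$
So $\eta$ divides $\beta\zeta$. This is impossible, as neither $\beta$ nor $\zeta$ is proportional to $\eta$. ∎

This proves Theorem 0.1 a), with the same map as in [GP2], Theorem 4.7.

## 3 Moduli of $(1,8)$-polarized abelian surfaces.

For an odd point $y=(0,y_1,y_2,y_3,0,-y_3,-y_2,-y_1)$ put
$$a=y_1y_3,\qquad b=y_2^2,\qquad c=y_1^2+y_3^2,\qquad\alpha=c^2+4a^2,\qquad\gamma=4ac.$$
By Lemma 1.1 (3), the numbers $\alpha$, $\gamma$, $y_2$ and $y_1\pm y_3$ are non-zero. The group $G$ acts on $\mathbf P^2_-$ by the sign changes of the coordinates $y_1+y_3$, $y_1-y_3$, $y_2$. Their squares are $c+2a$, $c-2a$, $b$. So $(a:b:c)$ is the quotient map $\mathbf P_-^2\to\mathbf P^2_-/G=\mathbf P^2$.

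**Definition 3.1** *Let $\mathcal C$ be the double cover of $\mathbf P^2\times\mathbf P^1$, with coordinates $(a:b:c)$ and $(\xi_1:\xi_2)$, given by*
$$\xi_0^2=\alpha\,\xi_1^2+4b^2\,\xi_1\xi_2+\gamma\,\xi_2^2,$$
*where $\xi_0$ has bidegree $(1,1)$.*

The right side is not a square, so $\mathcal C$ is an irreducible threefold. The first projection makes it a conic bundle over $\mathbf P^2$.

By Lemma 1.1 (1), the plane $T_y$ contains a non-zero vector $t$ with $t_0=t_4$, unique up to a scalar.

**Lemma 3.2** *For this vector there is a unique $\lambda$ with $t_1\pm t_3=\lambda(y_1\pm y_3)^3$. The triple*
$$(\xi_0,\xi_1,\xi_2)=(2y_2\lambda,\ t_2/\alpha,\ t_0/\gamma)$$
*defines a point of $\mathcal C$ over $(a:b:c)$ that depends only on $A$.*

*Proof:* The entries of $M(x,y)$ below the diagonal are
$$\begin{aligned}
M_{10}&=y_1x_1-y_3x_5,& M_{21}&=y_1x_3-y_3x_7,& M_{20}&=y_2(x_2-x_6),\\
M_{32}&=y_1x_5-y_3x_1,& M_{30}&=y_3x_3-y_1x_7,& M_{31}&=y_2(x_4-x_0).
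\end{aligned}\tag{3.1}$$
The Pfaffian $M_{10}M_{32}-M_{20}M_{31}+M_{30}M_{21}$ equals $F_3-F_1$, where
$$F_k=a(x_k^2+x_{k+4}^2)-b(x_{k-1}x_{k+1}+x_{k+3}x_{k+5})+c\,x_{k-2}x_{k+2}.$$
It vanishes on $A$ by Proposition 1.3 (1). Now $F_1$ and $F_3$ are eigenvectors of $\tau$ with different eigenvalues, and $\sigma$ permutes the $F_k$ cyclically. So every $F_k$ vanishes on $A$.

The equation $(dF_1)_y(t)=0$ reads
$$(3y_1^2y_3+y_3^3)\,t_1-(y_1^3+3y_1y_3^2)\,t_3=y_2^3(t_0-t_4)=0.$$
This gives $\lambda$.

Next consider the $\iota$-invariant quadric $R=2aF_0+cF_2-b(F_1+F_3)$. At a point of $V_-$ with invariants $a',b',c'$ we have
$$F_0=bc'-cb',\qquad F_2=2(ab'-ba'),\qquad F_1=F_3=ac'-ca'.$$
So $R$ vanishes on $V_-$, and $R(x)$ depends only on the component of $x$ in $V_+$. For the curve $x(u)$ that component is $ut+O(u^2)$, so $R(t)=0$. With $t_0=t_4$ this says
$$\begin{aligned}
\alpha t_0^2+4b^2t_0t_2+\gamma t_2^2&=b\big((c+2a)(t_1+t_3)^2-(c-2a)(t_1-t_3)^2\big)\\
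&=b\lambda^2\big((c+2a)^4-(c-2a)^4\big)\\
&=\alpha\gamma\,(2y_2\lambda)^2.
\end{aligned}$$
Dividing by $\alpha\gamma$ gives the equation of $\mathcal C$. The $\xi_i$ are not all zero, since $t\ne0$.

Applying $\sigma^4$ or $\tau^4$ to $(y,t)$ fixes $a$, $b$, $c$, $t_0$, $t_2$ and $y_2\lambda$. Replacing $(y,t)$ by $(\mu y,\nu t)$ multiplies $(a,b,c)$ by $\mu^2$, multiplies $(\xi_1,\xi_2)$ by $\nu\mu^{-4}$, and multiplies $\xi_0$ by $\nu\mu^{-2}$. None of these changes moves the point of $\mathcal C$. ∎

**Theorem 3.3** *The map $\Theta_8:\mathcal A_8^{lev}\dashrightarrow\mathcal C$ given by Lemma 3.2 is birational, and $\mathcal C$ is rational.*

*Proof:* Let $A$ be simple, and suppose that $A'\ne A$ has the same image. That image determines $[y]$ up to $G$, and then $t$ up to a scalar. So the two surfaces share a pair $(y,t)$. Take $\delta$ as in Corollary 1.4.

By (3.1), the entries of $M(x,y)$ and of $M(\sigma x,y)$ span, respectively, the spaces of linear forms
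$$\begin{aligned}
\Lambda_0&=\langle x_1,x_3,x_5,x_7,\ x_0-x_4,\ x_2-x_6\rangle,\\
\Lambda_1&=\langle x_0,x_2,x_4,x_6,\ x_1-x_5,\ x_3-x_7\rangle.
\end{aligned}$$
Both contain $x_2-x_6$, which takes the value $2y_2\ne0$ at $y$. So Corollary 1.4 applies to $g=1$ and $g=\sigma$. It gives scalars $\kappa_0,\kappa_1$ such that $\Lambda_j$ annihilates $\delta-\kappa_jy$. Evaluating $x_2-x_6$ shows that $\kappa_0=\kappa_1$. Since $\Lambda_0+\Lambda_1$ contains every coordinate, $\delta\in\mathbf Cy$, a contradiction. Thus $\Theta_8$ is birational.

For rationality, work in the chart $a=\xi_1=1$ and substitute $\xi_0=c+2v$. The equation of $\mathcal C$ becomes
$$c\,(v-\xi_2^2)=1+b^2\xi_2-v^2.$$
So the function field of $\mathcal C$ is $\mathbf C(b,\xi_2,v)$. ∎

This proves Theorem 0.1 b).

**Remark 3.4** The composite $\mathcal A_8^{lev}\dashrightarrow\mathcal C\to\mathbf P^2$ is the fibration studied in [GP2], §6. The discriminant of $\mathcal C$ is the curve $b^4=ac(c^2+4a^2)$. In the coordinates $(w_0:w_1:w_2)=(2a:-b:c)$ it is the quartic $2w_1^4=w_0^3w_2+w_0w_2^3$ of [GP2], Theorem 6.8.

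## 4 Moduli of $(1,10)$-polarized abelian surfaces.

Here $\mathbf P_-$ is a $\mathbf P^3$ with coordinates $(y_1:y_2:y_3:y_4)$. The elements $\sigma^5$ and $\tau^5$ act on it by the two involutions of Theorem 0.1 c).

**Theorem 4.1** *The map $\Theta_{10}:\mathcal A_{10}^{lev}\dashrightarrow\mathbf P_-^3/G$ sending $A$ to the orbit $A\cap\mathbf P^3_-$ is birational.*

*Proof:* For $y\in V_-$, let $\Pi_y(x)=M_{10}M_{32}-M_{20}M_{31}+M_{30}M_{21}$ be the Pfaffian of the upper left $4\times4$ block of $M(x,y)$. By Proposition 1.3 (1), the quadrics $\Pi_y(gx)$, $g\in\mathbf H_{10}$, vanish on every surface that has $y$ as an odd point.

We claim that for general $A$ their differentials at $x=y$ have rank at least seven. Granting this, seven of the quadrics cut out a smooth surface in $\mathbf P^9$ near $[y]$. Any $A'$ through $[y]$ then agrees with $A$ near $[y]$. So $A'=A$, and the theorem follows.

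The rank condition on $[y]$ is Zariski open, and it is $G$-invariant by (1.1). It therefore suffices to check it at a limit of points $[\theta(0)]$. Take $\Omega(l)=\kappa(3l_1^2-3l_1l_2+l_2^2)$ and let $\kappa\to+\infty$. Among the vectors with $l_1$ odd, the minimum of $\Omega$ is attained exactly at $\pm(1,1)$ and $\pm(1,2)$. So $[\theta(0)]$ tends to the class of
$$y^0=(0,1,1,0,0,0,0,0,-1,-1).$$

We have $\Pi_{y^0}=x_1x_5-x_2x_4-x_3x_8$. Separating the eigenvectors of $\tau$ and applying $\sigma$, we see that the span of the quadrics contains
$$x_kx_{k+5}\qquad\text{and}\qquad x_kx_{k+4}-x_{k+1}x_{k+3}\qquad(k\in\mathbf Z_{10}).$$
At $y^0$, those of the first kind give the differentials $dx_3$, $dx_4$, $dx_6$, $dx_7$, up to sign. Those of the second kind, for $k=1,9,8$, give
$$dx_5-dx_4,\qquad -dx_3-dx_0,\qquad dx_8-dx_2-dx_9+dx_1.$$
These seven forms are independent. ∎

**Theorem 4.2** *The threefold $Y=\mathbf P^3_-/G$ is rational. The invariant quartics embed it in $\mathbf P^{10}$ as a singular prime Fano threefold of index $1$ and genus $9$.*

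*Proof:* Put $\eta=(y_1,y_4)$ and $\zeta=(y_3,y_2)$. The action becomes that of Lemma 2.1, so $Y$ is rational.

Lift $G$ to the quaternion group $\Gamma\subset\mathrm{SL}_2$, acting diagonally on $(\eta,\zeta)$. Put $\Delta=\det(\eta,\zeta)$, and for a binary form $I$ write $\tilde I=I(r\eta+s\zeta)$. By the Clebsch–Gordan formula, the $\Gamma$-invariants of degree $4m$ have a basis consisting of the coefficients, with respect to $r,s$, of the forms $\Delta^k\tilde I$. Here $0\le k\le 2m$, and $I$ runs through a basis of the invariant binary forms of degree $4m-2k$.

The ring of invariant binary forms is $\mathbf C[I_1,I_2]\oplus J\,\mathbf C[I_1,I_2]$, with $I_1=q_2^2$, $I_2=q_3^2$ and $J=q_1q_2q_3$; see [Kl]. In degree four we therefore find eleven invariants: $\Delta^2$ and the coefficients of $\tilde I_1$ and $\tilde I_2$.

These eleven generate all invariants of degree divisible by four. Indeed, each $\Delta^k\tilde I$ above is a polynomial in $\Delta^2$, $\tilde I_1$, $\tilde I_2$ and $\Delta\tilde J$, and the chain rule gives
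$$\frac{\partial(\tilde I_1,\tilde I_2)}{\partial(r,s)}=16\,\Delta\tilde J.$$
So they embed $Y$ in $\mathbf P^{10}$, with degree $4^3/4=16$.

Each involution of $G$ fixes two lines, and the six lines are disjoint. Thus $Y$ is singular along their images, with transversal type $A_1$, and the quotient map is étale elsewhere. Since $\Gamma$ acts on $\mathbf C^4$ with determinant one, the isomorphism $\omega_{\mathbf P^3}\cong\mathcal O(-4)$ is equivariant. Hence $\omega_Y\cong\mathcal O_Y(-1)$. So $Y$ is a Gorenstein Fano threefold with $(-K_Y)^3=16=2\cdot9-2$, that is, of genus $9$.

Finally, a line bundle on $Y$ is determined by its $\Gamma$-linearized pullback. This is some $\mathcal O(m)$, with the natural linearization twisted by a character $\chi$, and stabilizers act trivially on its fibres. An element $g\in\Gamma$ of order four has eigenvalues $i$ and $-i$ along its two fixed lines, so $\chi(g)=i^m=(-i)^m$. Each element of order four is a product of two others, so this common value is $1$. Hence $\chi=1$ and $4\mid m$. Therefore $\mathrm{Pic}(Y)=\mathbf Z\cdot K_Y$, and $Y$ is prime of index $1$. ∎

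This proves part c) and completes the proof of Theorem 0.1.
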